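\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{\textit{Claim}}

\newcommand{\define}[1]{\emph{#1}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\lp}{L}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We identify the functions that govern the addition of a large clique to a random graph.
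We deduce that every dense family of graphs with loops contains two nested members differing by a union of two cliques, and that one clique suffices above density $1/3$.
We also prove that the first open case of the density polynomial Hales--Jewett conjecture is equivalent to a statement about symmetric matrices modulo $q$.
\end{abstract}

\title{Clique Differences in Dense Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:introduction}

The Hales--Jewett theorem has a density version, due to Furstenberg and Katznelson \cite{FK91}, and a polynomial version, due to Bergelson and Leibman \cite{BL99}.
Bergelson \cite{Ber96} conjectured a common generalization; see \cite{BR26} for a recent survey.
Its first open case, with degree two and two letters, can be phrased in terms of graphs.
For a finite set $\alpha \subset \N$ let $K_\alpha$ consist of the subsets of $\alpha$ with one or two elements.
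Thus $K_\alpha$ is a clique with a loop at each vertex.
Write $\mathcal{G}_n$ for the collection of subsets of $K_{\{1,\dots,n\}}$.

\begin{conjecture}[Problem 1.8 in \cite{RDT26}]
\label{conj:main}
For each $\delta > 0$ there is $n \in \N$ such that every $\mathcal{A} \subset \mathcal{G}_n$ of density at least $\delta$ contains graphs $G \subset H$ with $H \setminus G = K_\alpha$ for some $\alpha \ne \varnothing$.
\end{conjecture}

De Rancourt, Dodos and Tyros \cite{RDT26} showed that this is equivalent to the case in question, and that extremal families without such a pair are Gowers uniform.
The weaker conjecture for loopless graphs was posed by Gowers \cite{Gow09}, and Alweiss \cite{Alw25} has ruled out a proof by chains in the manner of Sperner's theorem.
Weakening further, one can drop the requirement $G \subset H$ and ask about symmetric differences, as in Alon's work on graph-codes \cite{Alo24}.
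Zelada \cite{Zel26} proved a symmetric-difference version at density $1/2 - 1/32$.
He also showed, following an example in \cite{BFM96}, that the relevant correlations can be negative, so the usual positivity argument for recurrence fails.
Karam \cite{Kar24} has considered other relaxations, in which two members of the family are each compared with a third set.

In this paper we keep both the loops and the containment.
Our first two results are the following.

\begin{theorem}
\label{thm:two}
For each $\delta > 0$ there is $n \in \N$ such that every $\mathcal{A} \subset \mathcal{G}_n$ of density at least $\delta$ contains graphs $G \subsetneq H$ with $H \setminus G = K_\alpha \cup K_\beta$ for some $\alpha,\beta$.
\end{theorem}

\begin{theorem}
\label{thm:third}
The conclusion of Conjecture~\ref{conj:main} holds for every $\delta > 1/3$.
\end{theorem}

We do not prove Conjecture~\ref{conj:main} at all densities.
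Our main result is that the containment can be removed from it.
Let $\sym_n(\Z/q\Z)$ be the group of symmetric $n \times n$ matrices modulo $q$.

\begin{theorem}
\label{thm:equivalence}
Conjecture~\ref{conj:main} holds if and only if the following is true for every $q \in \N$.
\begin{itemize}
\item[$(\mathrm{H}_q)$] For each $\delta > 0$ there is $n \in \N$ such that every subset of $\{0,1\}^n \times \sym_n(\Z/q\Z)$ of density at least $\delta$ contains two points $(a,y)$ and $(b, y + (b-a)(b-a)^\top)$ with $a \ne b$.
\end{itemize}
\end{theorem}

The same argument shows that Gowers's loopless conjecture follows from a recurrence statement in the groups $\sym_n(\Z/q\Z)$ alone.

Our strategy goes back to Furstenberg \cite{Fur77}: we pass to a limiting system and find the functions that are characteristic for the average at hand.
We do so by an argument modeled on St{\o}rmer's non-commutative de Finetti theorem \cite{Sto69}.
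It shows that adding a large random clique is an operator whose non-zero eigenvalues are Gauss sums.
This is enough for Theorems~\ref{thm:two} and \ref{thm:third}.

The obstacle to Theorem~\ref{thm:equivalence} is that an edge can be added to a graph only once, so these additions do not form a group.
The spectral theorem supplies a unitary operator that adds an edge any number of times, and we have to prove that this operator preserves distributions.
Simulating multiple edges by simple graphs is in the spirit of the connectors of Lov\'asz and Szegedy \cite{LS09}, and the antisymmetrization we use is of the kind found in \cite{DGLRS12}.

Section~\ref{sec:preliminaries} sets up the limiting systems and Section~\ref{sec:infinity} develops their spectral theory.
The characteristic subspace is described in Section~\ref{sec:characteristic}, and multiple edges are treated in Section~\ref{sec:multiple}.
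The three theorems are proved in Section~\ref{sec:recurrence}.
Section~\ref{sec:further} concerns loopless graphs.

\section{Preliminaries}
\label{sec:preliminaries}

In this section we fix notation, give a correspondence principle and recall the structure of exchangeable arrays.

Let $E$ consist of the subsets of $\N$ of size one, called \define{loops}, and of size two, called \define{edges}.
A \define{graph} is a finite subset of $E$.
Write $K_\alpha^-$ for the set of edges in $K_\alpha$.
Let $\Z^{(E)}$ be the free abelian group on $E$, and identify each graph with the sum of its members.
For finite sets $I,J \subset \N$ put
\begin{equation*}
I \cdot J = \sum_{i \in I} \sum_{j \in J} \{i,j\} \in \Z^{(E)}.
\end{equation*}
When $I$ and $J$ are disjoint this is a complete bipartite graph.
Permutations of $\N$ are always finitely supported.

A \define{system} is a standard probability space $(X,\sB,\mu)$ with the following data.
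\begin{enumerate}
\item Measure-preserving actions $T$ of the group of graphs under symmetric difference, and $U$ of the group of permutations, satisfying $U^\pi T^G = T^{\pi G} U^\pi$.
\item A random set $R \subset E$ with $R(T^G x) = R(x) \triangle G$ and $R(U^\pi x) = \pi R(x)$.
\end{enumerate}
For finite $W \subset \N$ let $\sB_W$ be the $\sigma$-algebra of sets invariant under all permutations that fix $W$ pointwise.
We require that the $\sB_W$ generate $\sB$.
Invariance of $\mu$ forces the events $\{e \in R\}$ to be independent and of measure $1/2$.

\begin{proposition}
\label{prop:correspondence}
Let $\mathcal{D}$ be a permutation-invariant collection of graphs.
Suppose that for every $n$ there is $\mathcal{A}_n \subset \mathcal{G}_n$ of density at least $\delta$ containing no $G \subset H$ with $H \setminus G \in \mathcal{D}$.
Then there are a system and $A \in \sB_\varnothing$ with $\mu(A) \ge \delta$ such that
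\begin{equation}
\label{eqn:noPairs}
\mu(A \cap T^G A \cap \{R \cap G = \varnothing\}) = 0 \qquad (G \in \mathcal{D}).
\end{equation}
\begin{proof}
Let $X$ be the compact space of pairs $(R,F)$, where $R \subset E$ and $F$ is a $\{0,1\}$ valued function on graphs.
Put $T^G(R,F) = (R \triangle G, F(\,\cdot \triangle G))$, let permutations act by relabeling, and put $A = \{F(\varnothing) = 1\}$.
Choose $R \in \mathcal{G}_n$ and a permutation $\pi$ of $\{1,\dots,n\}$ uniformly and independently, and put $F(G) = 1_{\pi\mathcal{A}_n}(R \triangle G)$.
The law of $(R,F)$ is invariant under $T^G$ for $G \in \mathcal{G}_n$ and under permutations of $\{1,\dots,n\}$.
Since $A$ and the set in \eqref{eqn:noPairs} are clopen, any weak limit point $\mu$ of these laws has the desired properties.
\end{proof}
\end{proposition}

\begin{lemma}
\label{lem:independence}
In any system, $R \setminus K_W$ is independent of $\sB_W$.
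\begin{proof}
Let $\phi$ be a function of $R \cap G$, where $G$ is a graph disjoint from $K_W$.
Choose permutations $\pi_t$ that fix $W$ pointwise and move the other vertices of $G$ to pairwise disjoint sets.
The graphs $\pi_t G$ are disjoint, so the corresponding copies $\phi_t$ of $\phi$ are independent.
For $f \in \lp^2(\sB_W)$ we have $\int f \phi \intd\mu = \int f \phi_t \intd\mu$.
Average over $t$ and apply the law of large numbers.
\end{proof}
\end{lemma}

Write $\mu_W$ for $\mu$ conditioned on $R \cap K_W^- = \varnothing$.
If $d \subset K_W$ is a set of loops, write $\mu_{W,d}$ for $\mu$ conditioned on $R \cap K_W = d$.

Let $\mathbb{D}$ be the closed unit disc.
For $\xi \in \mathbb{D}^E$ and a graph $G$ put $\xi(G) = \prod_{e \in G} \xi_e$.
A finite measure on $\mathbb{D}^E$ is \define{exchangeable} if it is permutation-invariant.
Such a measure is a mixture of ergodic ones.
By the Aldous--Hoover theorem (see Chapter~7 of \cite{Kal05}) each ergodic exchangeable probability measure is the law of an array
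\begin{equation}
\label{eqn:AldousHoover}
\xi_i = \varphi_1(u_i), \qquad \xi_{ij} = \varphi_2(u_i,u_j,u_{ij}).
\end{equation}
Here the \define{labels} $u_e$, $e \in E$, are independent and uniform in $[0,1]$, and $\varphi_2$ is symmetric in its first two variables.

Finally, an operator on $\lp^2$ is \define{Markov} if it preserves non-negativity and both it and its adjoint fix $1$.
Such an operator is a contraction for every $\lp^p$ norm.

\section{Operators at Infinity}
\label{sec:infinity}

Fix a system.
In this section we associate with each $e \in E$ a normal operator $w_e$ that describes the addition of $e$.

For a graph $G$ define $S_G f = 2^{|G|} 1_{\{R \cap G = \varnothing\}} T^G f$.
Then $S_G = \prod_{e \in G} S_e$, and \eqref{eqn:noPairs} says that $\langle S_G 1_A, 1_A \rangle = 0$.
Let $\sM_G$ be the $*$-algebra generated by the $T^e$ with $e \in G$ and by multiplication by functions of $R \cap G$.
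Let $\sM$ be the union of these algebras.
Disjoint graphs give commuting algebras.

Suppose $a \in \sM_G$ and $G \cap K_W = \varnothing$.
Conjugate $a$ by permutations that fix $W$ pointwise and send the other vertices of $G$ to infinity.
For any $W' \supset W$ the matrix coefficients of these conjugates on $\lp^2(\sB_{W'})$ are eventually constant.
The conjugates therefore have a weak limit $[a]_W$, and
\begin{equation}
\label{eqn:farCoefficients}
\langle [a]_W f, f' \rangle = \langle a f, f' \rangle \qquad (f,f' \in \lp^2(\sB_W)).
\end{equation}
We can enlarge $W$ without changing $[a]_W$, after relabeling the other vertices of $G$.
Each $[a]_W$ commutes with $\sM$, and hence with every other operator of this form.
Also $[a]_W [b]_W = [ab]_W$ if $a$ and $b$ involve no common vertex outside $W$.
Thus these operators form a commutative $*$-algebra $\sN$, which is normalized by the permutations.

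Put $\sH_0 = \lp^2(\sB_\varnothing)$.
Let $\sH$ be the closed span of $\sN \sH_0$ and let $\Pi$ be the orthogonal projection onto $\sH$.
It commutes with $\sN$ and with the permutations.
For $a \in \sM$ write $\tilde{a}$ for the restriction of $\Pi a$ to $\sH$, and put $w_e = \tilde{S}_e$.

\begin{theorem}
\label{thm:compression}
The following statements hold.
\begin{enumerate}
\item[(i)] The operators $\tilde{a}$, $a \in \sM$, commute with each other and with $\sN$.
\item[(ii)] If $a = \prod_{e \in G} a_e$ with $a_e \in \sM_{\{e\}}$ then $\tilde{a} = \prod_{e \in G} \tilde{a}_e$.
\item[(iii)] Each $w_e$ is a normal contraction. If $|w_e| f = f$ then
\begin{equation*}
1_{\{e \notin R\}} T^e f = 1_{\{e \notin R\}} w_e f \quad \text{and} \quad \Pi(1_{\{e \notin R\}} f) = f/2.
\end{equation*}
\item[(iv)] Every $f \in \sH$ satisfies $\Ex(f \,|\, R) = \int f \intd\mu$.
\end{enumerate}
\begin{proof}
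It is clear that $\tilde{a}$ commutes with $\sN$.
For $g \in \sH_0$ the closure of $\sN g$ is permutation-invariant, so the projection onto it preserves $\sH_0$.
Hence $\sH$ is an orthogonal sum of such cyclic subspaces.
Suppose $h \in \sH_0$ is orthogonal to $\sN g$, and let $Z,Z' \in \sN$.
Two applications of \eqref{eqn:farCoefficients} give $b \in \sM$ with
\begin{equation*}
\langle a Z g, Z' h \rangle = \langle Z'^* Z a g, h \rangle = \langle b a g, h \rangle = \langle [ba]_\varnothing g, h \rangle = 0.
\end{equation*}
So $\tilde{a}$ preserves the closure of $\sN g$.
The commutant of a commutative $*$-algebra with a cyclic vector is commutative, which gives (i).
Since $\sN 1$ consists of constants, taking $g = 1$ and taking $a$ to be a function of $R$ gives (iv).

For (ii), first let $a \in \sM_{K_W}$ and $b \in \sM_{G'}$ with $G' \cap K_W = \varnothing$.
Fix $g,h \in \sH_0$ and $Z \in \sN$.
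The function $f = ag - \Pi a g$ is $\sB_W$ measurable and orthogonal to $\sH$.
Write $Z = [c]_{W'}$, where $W'$ contains $W$ and the vertices of $G'$.
Then
\begin{equation*}
\langle b f, Z h \rangle = \langle f, b^* c h \rangle = \langle f, [b^* c]_W h \rangle = 0.
\end{equation*}
Thus $\widetilde{ba} = \tilde{b} \tilde{a}$ on $\sH_0$, and hence on $\sH$.
Now take $W$ to be a loop of $G$ if there is one, and an edge of $G$ otherwise.
No other member of $G$ lies in $K_W$, so (ii) follows by induction.

By (i) the operator $w_e$ is normal.
Write $w_e = u |w_e|$ with $u$ a unitary function of $w_e$.
Since $u$ commutes with the compression of $1_{\{e \notin R\}}$, we have $\| 1_{\{e \notin R\}} u f \| = \| 1_{\{e \notin R\}} f \|$ for $f \in \sH$.
Therefore
\begin{equation*}
\langle |w_e| f, f \rangle = 2 \langle 1_{\{e \notin R\}} T^e f, 1_{\{e \notin R\}} u f \rangle \le 2 \| 1_{\{e \in R\}} f \| \, \| 1_{\{e \notin R\}} f \| \le \| f \|^2.
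\end{equation*}
If $|w_e| f = f$ then both inequalities are equalities.
This gives the first identity in (iii), together with $\| 1_{\{e \notin R\}} f \|^2 = \| f \|^2/2$.
The second identity follows because the compression of $1_{\{e \notin R\}}$ preserves the space of such $f$.
\end{proof}
\end{theorem}

The joint spectral theorem now defines an operator $\phi(w)$ on $\sH$ for each bounded Borel function $\phi$ on $\mathbb{D}^E$.
For $g \in \sH_0$ the spectral measure $\sigma_g$ is exchangeable.
Since $\sigma_{Zg} \le \| Z \|^2 \sigma_g$ for $Z \in \sN$, it suffices to specify $\phi$ almost everywhere for each ergodic exchangeable measure.

Let $\sC$ be the set of Markov operators on $\lp^2(\mu)$ that commute with $\sM$.
It is convex, weakly compact, and closed under products and adjoints.
If $G$, $G'$ and $K_W$ are pairwise disjoint then $[S_G S_{G'}^*]_W$ belongs to $\sC$.
By Theorem~\ref{thm:compression}(ii) and the law of large numbers it acts on $\sH$ as $\phi(w)$, where in each ergodic component
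\begin{equation}
\label{eqn:farMultiplier}
\phi = \Ex \big( \xi(G) \overline{\xi(G')} \,\big|\, u_i : i \in W \big).
\end{equation}

\section{The Characteristic Subspace}
\label{sec:characteristic}

In this section we compute the effect of adding large cliques.
We write $\Ex_\lambda$ for an average in which the sets $\alpha,\beta,\omega,I_1,\dots,I_n$ that appear have independent Poisson sizes of mean $\lambda$.
These sets are pairwise disjoint and avoid any fixed vertices under discussion.

Fix an ergodic array as in \eqref{eqn:AldousHoover}.
Define $r(u) = \int \varphi_2(u,\cdot,t) \intd t$ in $\lp^\infty[0,1]$, and put $r_i = r(u_i)$ and $r_I = \prod_{i \in I} r_i$.
If $r_1$ lies almost surely in a finite group of unimodular functions, let $\Gamma$ be the smallest such group and put $\kappa = |\Gamma|$.
Otherwise put $\kappa = \infty$.
We call $\kappa$ the \define{order} of the array.

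Suppose $\kappa < \infty$ and let $\Sigma \subset \Gamma$ be the support of the law of $r_1$.
Then $\varphi_2$ does not depend on its last variable, and by symmetry $\xi_{ij} = B(r_i,r_j)$ for a symmetric matrix $B$ indexed by $\Sigma$.
Extend $B$ to a bicharacter of $\Z^\Sigma$.
Its radical is the kernel of $\Z^\Sigma \to \Gamma$, so it descends to a non-degenerate bicharacter of $\Gamma$.
Define a character $\hat\xi$ of $\Z^{(E)}$ by
\begin{equation*}
\hat\xi(\{i,j\}) = B(r_i,r_j),
\end{equation*}
allowing $i = j$.
It is almost surely determined by $\xi$, because each row type occurs infinitely often.
It agrees with $\xi$ on edges, but in general not on loops.
Its values are $\kappa$-th roots of unity, and $\hat\xi(I \cdot J) = B(r_I,r_J)$.

Order $\Sigma$ and for $N \in \Z^\Sigma$ put
\begin{equation*}
\Phi(N) = \prod_{x < y} B(x,y)^{N_x N_y} \prod_x B(x,x)^{\binom{N_x}{2}}.
\end{equation*}
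This function is periodic and satisfies $\Phi(N + N') = \Phi(N) \Phi(N') B(N,N')$.
Put $c_x = \Ex(\xi_1 \,|\, r_1 = x)$.
If every $c_x$ is unimodular then $\Theta(N) = \Phi(N) \prod_x c_x^{N_x}$ is a finite linear combination of characters of $\Z^\Sigma$, and we let $\gamma$ be its mean value.
In all other cases, including $\kappa = \infty$, put $\gamma = 0$.

\begin{lemma}
\label{lem:Gauss}
We have $\re \gamma \ge -1/2$.
\begin{proof}
Suppose $\gamma \ne 0$.
If $N$ is in the radical of $B$ then $\Theta(N' + N) = \Theta(N') \Theta(N)$ for all $N'$, so $\Theta(N) = 1$.
Thus $\Theta$ descends to $\Gamma$, and non-degeneracy of $B$ gives $|\gamma|^2 = 1/\kappa$.
This suffices if $\kappa \ge 4$.
If $\kappa \le 3$ then $\Theta(0) = 1$ gives $\re \gamma \ge (2-\kappa)/\kappa \ge -1/3$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:box}
Suppose $\kappa = \infty$.
Then $\Ex_\lambda F F' \xi(\alpha \cdot \beta) \to 0$ as $\lambda \to \infty$, uniformly over random variables $|F|,|F'| \le 1$ such that $F$ involves neither the size of $\beta$ nor any label $u_e$ with $e \cap \beta \ne \varnothing$, and likewise for $F'$ and $\alpha$.
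\begin{proof}
Let $\alpha$ and $\beta$ have mean sizes $\lambda$ and $\lambda'$.
Condition on the data involving neither set, integrate the labels of the edges of $\alpha \cdot \beta$, and apply Cauchy--Schwarz twice.
This bounds the fourth power of the modulus of the average by the fourth power of a box norm, namely
\begin{equation*}
b(\lambda,\lambda') = \Ex \exp \Big( -2\lambda' \Big( 1 - \re \int r_\alpha \overline{r_{\alpha'}} \Big) \Big),
\end{equation*}
where $\alpha'$ is an independent copy of $\alpha$.
The function $b$ is symmetric, and hence non-increasing in both variables.
As $\lambda' \to \infty$ it tends to the probability that $r_\alpha$ and $r_{\alpha'}$ are equal and unimodular.

This probability tends to zero with $\lambda$ if $r_1$ fails to be unimodular with positive probability, or if its law has a non-atomic part.
Otherwise its law $\nu$ generates a countably infinite group $\Gamma$, and the probability is
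\begin{equation*}
\int_{\widehat\Gamma} \exp(-2\lambda(1 - \re \hat\nu(\chi))) \intd\chi.
\end{equation*}
This tends to the Haar measure of the trivial character, which is zero.
\end{proof}
\end{lemma}

Given disjoint finite sets $I_1,\dots,I_n$ and $v \in \{-1,0,1\}^n$, define
\begin{equation}
\label{eqn:zv}
z_v = \sum_{s < t} v_s v_t \, I_s \cdot I_t + \sum_s \binom{v_s}{2} I_s \cdot I_s + \sum_s v_s K_{I_s}^-.
\end{equation}
Let $\xi^v$ be the product of $\xi_i$ over the $i \in I_s$ with $v_s = 1$ and of $\overline{\xi_i}$ over the $i \in I_s$ with $v_s = -1$.

\begin{proposition}
\label{prop:limits}
As $\lambda \to \infty$ we have
\begin{gather}
\Ex_\lambda \xi(K_\alpha) \to \gamma, \qquad \Ex_\lambda \xi(K_{\omega \cup \alpha} \cup K_{\omega \cup \beta}) \to \gamma^2 \overline\gamma, \label{eqn:cliqueLimits}\\
\Ex_\lambda \big( \xi(J \cdot \alpha) \xi(I \cdot \beta) \overline{\xi(\alpha \cdot \beta)} \,\big|\, u_i : i \in I \cup J \big) \to \hat\xi(I \cdot J)/\kappa \label{eqn:connectorLimit}
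\end{gather}
for any finite $I,J$, the last limit being zero when $\kappa = \infty$.
If $\kappa < \infty$ and $v \ne 0$ then also
\begin{equation}
\label{eqn:signedLimit}
\Ex_\lambda \xi^v \hat\xi(z_v) \to \gamma.
\end{equation}
\begin{proof}
When $\kappa = \infty$ apply Lemma~\ref{lem:box}.
For the first limit split $\alpha$ into two independent Poisson sets, and for the second use the pair $\omega,\alpha$.

Suppose $\kappa < \infty$.
Let $N^\alpha_x$ be the number of $i \in \alpha$ with $r_i = x$.
These counts are independent Poisson variables with means tending to infinity.
Hence the expectation of any non-trivial character of them tends to zero.
In particular $r_\alpha$ and $r_\beta$ equidistribute in $\Gamma$.
The average over $x,y \in \Gamma$ of $B(r_J,x) B(r_I x^{-1},y)$ is $B(r_I,r_J)/\kappa$, which proves \eqref{eqn:connectorLimit}.

For the other limits, condition on the $r_i$.
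If some $|c_x| < 1$ then they are all zero.
Otherwise $\xi_i = c_{r_i}$ almost surely, and the three random variables being averaged are
\begin{equation*}
\Theta(N^\alpha), \qquad \Theta(N^\omega + N^\alpha) \Theta(N^\omega + N^\beta) \overline{\Theta(N^\omega)}, \qquad \Theta \Big( \sum_s v_s N^{I_s} \Big).
\end{equation*}
Their expectations tend to their mean values, which are $\gamma$, $\gamma^2 \overline\gamma$ and $\gamma$.
\end{proof}
\end{proposition}

Regard $\kappa$ and $\gamma$ as invariant functions on $\mathbb{D}^E$ by means of the ergodic decomposition.
Put $P = \gamma(w)$ and $Q = \kappa^{-1}(w)$.
By \eqref{eqn:farMultiplier} and Proposition~\ref{prop:limits} these are restrictions to $\sH$ of members of $\sC$.
They preserve $\sH_0$, and for $g,h \in \sH_0$
\begin{equation}
\label{eqn:operatorLimits}
\begin{gathered}
\Ex_\lambda \langle S_{K_\alpha} g, h \rangle \to \langle P g, h \rangle, \qquad \Ex_\lambda \langle S_{\alpha \cdot \beta} g, h \rangle \to \langle Q g, h \rangle,\\
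\Ex_\lambda \langle S_{K_{\omega \cup \alpha} \cup K_{\omega \cup \beta}} g, h \rangle \to \langle P^2 P^* g, h \rangle.
\end{gathered}
\end{equation}

Let $\sF \subset \sH$ be the spectral subspace on which $\kappa < \infty$, and let $\sF_0$ consist of the real functions in $\sF \cap \sH_0$.
Since $P$ vanishes on $\sH \ominus \sF$, the space $\sF$ is characteristic for the addition of a large clique.
Say that a function has \define{order} $k$ if it lies in the spectral subspace on which $\kappa = k$.

For $z \in \Z^{(E)}$ let $V^z$ be the operator on $\sF$ given by the function $\xi \mapsto \hat\xi(z)$.
Then $V$ is a unitary representation of $\Z^{(E)}$.
If $z$ is supported on $K_W$ and $g \in \sF_0$, then $V^z g$ is $\sB_W$ measurable.
Theorem~\ref{thm:compression}(iii) and induction give
\begin{equation}
\label{eqn:realEdges}
V^G f = T^G f \quad \text{on } \{R \cap G = \varnothing\}
\end{equation}
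for all $f \in \sF$ and all loopless graphs $G$.

\begin{lemma}
\label{lem:connector}
If $z$ is a sum of $N$ terms of the form $\pm I \cdot J$ then $V^z Q^N$ agrees on $\sF$ with a member of $\sC$.
\begin{proof}
For $z = I \cdot J$ use \eqref{eqn:farMultiplier}, \eqref{eqn:connectorLimit} and weak compactness of $\sC$.
Then take adjoints and products.
\end{proof}
\end{lemma}

Every $z$ has this form for some $N$.
In particular $V^z$ sends real functions to real functions.
Let $\sP$ be the real span of those $g \in \sF_0$ that have some order $k$ and lie in $\lp^p$ for all $p < \infty$.
By Lemma~\ref{lem:connector}, if $g \in \sP$ then $V^z g$ lies in $\lp^p$ for all $p < \infty$.

\begin{lemma}
\label{lem:dense}
The space $\sP$ is dense in $\sF_0$.
\begin{proof}
It suffices to show that the order $k$ component $g_k$ of a bounded, real $g \in \sH_0$ lies in every $\lp^p$.
Fix $M > k$ and put
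\begin{equation*}
\psi_m(t) = (kt)^m \prod_{j \le M,\, j \ne k} \frac{jt - 1}{j/k - 1}.
\end{equation*}
As $Q$ is Markov, $\| \psi_m(Q) g \|_\infty \le C k^m$.
Since the spectrum of $Q$ is contained in $\{0,1,1/2,\dots\}$, we also have $\| \psi_m(Q) g - g_k \|_2 \le C (k/M)^m$.
Here $C$ does not depend on $m$.
Thus
\begin{equation*}
\mu(|g_k| > C k^m + 1) \le C^2 (k/M)^{2m}
\end{equation*}
for all $m$, and $M$ can be taken as large as we like.
\end{proof}
\end{lemma}

\section{Multiple Edges}
\label{sec:multiple}

In this section we prove that $V^z$ preserves joint distributions.

Say that a character $\zeta$ of $\Z^{K_W}$ has \define{width} at most $k$ if $W$ can be split into $k$ classes so that $\zeta(\{i,j\})$ depends only on the classes of $i$ and $j$, the case $i = j$ included.
Fix $g_1,\dots,g_l \in \sP$.
There are $k,q \in \N$ such that, for each finite $W$,
\begin{equation}
\label{eqn:expansion}
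\prod_{j=1}^l V^z g_j = \sum_\zeta \zeta(z) F_\zeta \qquad (z \in \Z^{K_W})
\end{equation}
for some functions $F_\zeta$, the sum being over the characters of width at most $k$ with $\zeta^q = 1$.
To see this, split each $g_j$ according to the finitely many possible restrictions of $\hat\xi$ to $\Z^{K_W}$, and multiply.

\begin{proposition}
\label{prop:algebra}
The space $\sP$ is an algebra.
\begin{proof}
Put $F = g_1 g_2$ with $g_1,g_2 \in \sP$, and take $k,q$ as in \eqref{eqn:expansion}.
Fix a set $J$ of $kq$ vertices.
For each $D \subset J$ of size $q$ choose a new vertex $i_D$ and put $G_D = \{i_D\} \cdot D$.
For each $\zeta$ in \eqref{eqn:expansion} some $D$ lies within one class, and then $\zeta(G_D) = 1$.
By \eqref{eqn:realEdges} the function $\prod_D (T^{G_D} - 1) F$ therefore vanishes wherever $R$ avoids every $G_D$.
This says that $\langle \prod_D b_D F, F \rangle = 0$, where
\begin{align*}
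b_D &= 2^q (T^{G_D} - 1) 1_{\{R \cap G_D = \varnothing\}} (T^{G_D} - 1)\\
&= 2^q 1_{\{R \cap G_D = \varnothing\}} + 2^q 1_{\{G_D \subset R\}} - S_{G_D} - S_{G_D}^*.
\end{align*}
By \eqref{eqn:farCoefficients} we may replace each $b_D$ with $[b_D]_J$.
By \eqref{eqn:farMultiplier} the latter is given on $\sH$ by the non-negative function $2 - 2 \re \int r_D$.
So in almost every ergodic component of $\sigma_F$ there is almost surely a set $D$ with $r_D = 1$.

Fix such a component.
Each of the following possibilities would, with positive probability, leave no such $D$.
\begin{itemize}
\item The row $r_1$ is not almost surely unimodular. (Take every $r_j$, $j \in J$, non-unimodular.)
\item Its law has a non-atomic part. (Take every $r_j$ from that part.)
\item Some atom $x$ has $x^q \ne 1$. (Take every $r_j$ equal to $x$.)
\item There are $kq$ atoms, none in the group generated by its predecessors. (Take these as the $r_j$.)
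\end{itemize}
Hence $\kappa \le q^{kq}$.
So $F$ is a finite sum of functions having an order.
Each summand is a polynomial in $Q$ applied to $F$, and therefore lies in every $\lp^p$.
\end{proof}
\end{proposition}

\begin{theorem}
\label{thm:moments}
If $z$ is supported on $K_W$ and $g_1,\dots,g_l \in \sP$ then
\begin{equation}
\label{eqn:moments}
\int \prod_{j=1}^l V^z g_j \intd\mu_W = \int \prod_{j=1}^l g_j \intd\mu.
\end{equation}
\begin{proof}
Denote the left-hand side by $\Lambda(z)$.
By Lemma~\ref{lem:independence} it does not depend on $W$, and it is unchanged by relabeling vertices.
Elements of $\Z^{(E)}$, taken up to relabeling, form a commutative monoid under vertex-disjoint union.
Write $\mathbf{z}$ for the class of $z$ in the complex monoid algebra.
Extend $\Lambda$ linearly, and consider the ideal
\begin{equation*}
\mathfrak{a} = \{ x \,:\, \Lambda(xy) = 0 \text{ for all } y \}.
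\end{equation*}
If $G$ is a loopless graph then $\mathbf{G} - 1 \in \mathfrak{a}$, by \eqref{eqn:realEdges} and Lemma~\ref{lem:independence}.
Take $k,q$ as in \eqref{eqn:expansion}.

\begin{claim}
For every $z$, the element $\mathbf{z} - 1$ lies in the radical of $\mathfrak{a}$.
\end{claim}

Let $\mathfrak{p} \supset \mathfrak{a}$ be a prime ideal.
Suppose $z = z' + z''$, all three being supported on $K_W$.
Take $M > k^{|W|}$ disjoint copies of $W$, and write $i_t$ for the $t$-th copy of $i$.
For a permutation $\pi$ of $\{1,\dots,M\}$ put
\begin{equation*}
z_\pi = \sum_{t=1}^M \sum_{i \le j} \big( z'_{ij} \{i_t,j_t\} + z''_{ij} \{i_t,j_{\pi(t)}\} \big).
\end{equation*}
Let $\zeta$ have width at most $k$.
Then $\sum_\pi \operatorname{sgn}(\pi) \zeta(z_\pi)$ is a multiple of the determinant of the matrix with $(t,t')$ entry $\prod_{i \le j} \zeta(\{i_t,j_{t'}\})^{z''_{ij}}$.
Row $t$ depends only on the classes of the vertices $i_t$, so two rows agree and the determinant vanishes.
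By \eqref{eqn:expansion},
\begin{equation}
\label{eqn:antisymmetric}
\sum_\pi \operatorname{sgn}(\pi) \mathbf{z}_\pi \in \mathfrak{a}.
\end{equation}

Now $z_\pi$ is a vertex-disjoint union over the cycles of $\pi$.
A cycle of length $m$ contributes a copy of an element $z_{(m)}$ that depends only on $m$, and $z_{(1)} = z$.
Suppose $\mathbf{z}_{(m)} - 1 \in \mathfrak{p}$ for all $m \ge 2$.
Modulo $\mathfrak{p}$, the sum in \eqref{eqn:antisymmetric} is then the determinant with $\mathbf{z}$ on the diagonal and $1$ elsewhere, so
\begin{equation*}
(\mathbf{z} - 1)^{M-1} (\mathbf{z} + M - 1) \in \mathfrak{p}.
\end{equation*}
This holds for two consecutive values of $M$, so $\mathbf{z} - 1 \in \mathfrak{p}$.

We apply this first to loopless $z$.
Reducing modulo $q$, we may assume the coefficients are non-negative, and we induct on the largest one.
If it is at most $1$ then $z$ is a loopless graph.
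Otherwise let $z''$ be the support of $z$.
For $m \ge 2$ the edges of $z_{(m)}$ that come from $z''$ are distinct and join different copies of $W$.
So the largest coefficient of $z_{(m)}$ is smaller than that of $z$, completing the induction.
For general $z$ let $z''$ be the part of $z$ supported on loops.
Then $z_{(m)}$ is loopless for $m \ge 2$.
This proves the claim.

Let $z^{(m)}$ be a vertex-disjoint union of $m$ copies of $z$.
By the claim, $\Lambda(z^{(m)})$ is a polynomial in $m \ge 0$.
To prove \eqref{eqn:moments} it therefore suffices to show that this polynomial is bounded.

Call $y$ \define{good} if \eqref{eqn:moments} holds with $z = y$ for all $l$ and all $g_j$.
Loopless graphs are good.
Suppose that for every $m$ we can write $z^{(m)} = y + y'$, where $y$ is good and $y'$ is a sum of $N$ terms $\pm I \cdot J$, with $N$ independent of $m$.
Let $W'$ contain all the vertices involved.
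Members of $\sC$ commute with the indicator of $\{R \cap K_{W'}^- = \varnothing\}$, so they contract $\lp^p(\mu_{W'})$.
If $g \in \sP$ has order $k'$ and $p$ is even, Lemma~\ref{lem:connector} gives
\begin{equation*}
\| V^{z^{(m)}} g \|_{\lp^p(\mu_{W'})} \le (k')^N \| V^y g \|_{\lp^p(\mu_{W'})} = (k')^N \| g \|_p.
\end{equation*}
By H\"older's inequality $\Lambda(z^{(m)})$ is then bounded, and $z$ is good.

Let $I_i$ be the set of the $m$ copies of the vertex $i$.
Suppose that all loopless elements with coefficients in a finite set $\Delta \ni 0$ are good, and let $z$ be loopless with $z_{ij} = a_{ij} - b_{ij}$, where $a_{ij},b_{ij} \in \Delta$.
Then
\begin{equation*}
y = z^{(m)} + \sum_{i < j} b_{ij} \, I_i \cdot I_j
\end{equation*}
is loopless with coefficients in $\Delta$, so $z$ is good.
Starting from $\Delta = \{0,1\}$ and repeatedly replacing $\Delta$ with $\Delta - \Delta$, we find that every loopless element is good.
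Finally, for arbitrary $z$ the element $z^{(m)} - \sum_i z_{ii} \, I_i \cdot I_i$ is loopless.
So every $z$ is good.
\end{proof}
\end{theorem}

Let $g,h \in \sP$ and let $z$ be supported on $K_W$.
Expanding $\int (V^z(gh) - V^z g \cdot V^z h)^2 \intd\mu_W$ and using Proposition~\ref{prop:algebra} and Theorem~\ref{thm:moments} gives
\begin{equation}
\label{eqn:multiplicative}
V^z(gh) = V^z g \cdot V^z h \quad \text{on } \{R \cap K_W^- = \varnothing\}.
\end{equation}
Moments need not determine the distribution of a member of $\sP$, so we pass through bounded functions.

\begin{theorem}
\label{thm:laws}
Let $z$ be supported on $K_W$ and let $d \subset K_W$ be a set of loops.
For any $h_1,\dots,h_l \in \sF_0$, the law of $(V^z h_1,\dots,V^z h_l)$ under $\mu_{W,d}$ equals the law of $(h_1,\dots,h_l)$ under $\mu$.
\begin{proof}
By \eqref{eqn:multiplicative} and Theorem~\ref{thm:compression}(iv), the identity
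\begin{equation}
\label{eqn:momentsWithLoops}
\int \prod_j V^z h_j \intd\mu_{W,d} = \int \prod_j h_j \intd\mu
\end{equation}
holds when all the $h_j$ are in $\sP$.

Choose $N \ge 1$ for $z$ as in Lemma~\ref{lem:connector}.
Suppose each $h_j$ is the image under $Q^N$ of a bounded, real member of $\sH_0$.
Then $h_j$ and $V^z h_j$ are bounded.
Using Lemma~\ref{lem:dense}, replace the $h_j$ one at a time with functions $g_j \in \sP$, choosing $g_j$ after $g_1,\dots,g_{j-1}$.
On either side of \eqref{eqn:momentsWithLoops}, the error at step $j$ is at most a constant times $\| h_j - g_j \|_2$ times the $\lp^2$ norm of the product of the other factors.
That norm is finite and does not depend on $g_j$.
Thus \eqref{eqn:momentsWithLoops} holds for these $h_j$, with repetitions allowed.

Moments determine the joint law of bounded functions, so the theorem holds for such $h_j$.
They are dense in $\sF_0$, and convergence in $\lp^2$ implies convergence in law.
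\end{proof}
\end{theorem}

We now bring back the loops.
Fix $n$, let $I_1,\dots,I_n$ have independent Poisson sizes of mean $\lambda$, and let $W$ be their union.
Given these sets, choose a point of $X$ according to $\mu_{W,\varnothing}$.
For $a \in \{0,1\}^n$ let $d(a)$ be the set of loops at the vertices of those $I_s$ with $a_s = 1$.
For $h \in \sF_0$ and $z \in \Z^{K_W}$, where $z$ may depend on the sets $I_s$, define a random variable
\begin{equation*}
h_{a,z} = T^{d(a)} V^z h.
\end{equation*}
By Theorem~\ref{thm:laws} the map $h \mapsto h_{a,z}$ preserves joint laws.
By \eqref{eqn:multiplicative} it is multiplicative on $\sP$.

\begin{proposition}
\label{prop:pairs}
Let $\mathbf{h}$ be a tuple of bounded members of $\sF_0$ and put $A' = \{\mathbf{h} = 0\}$.
If $a \ne b$ and $z' = z + z_{b-a}$ then
\begin{equation*}
\lim_{\lambda \to \infty} \mathbb{P}_\lambda(\mathbf{h}_{a,z} = 0,\ \mathbf{h}_{b,z'} = 0) = \langle P 1_{A'}, 1_{A'} \rangle.
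\end{equation*}
\begin{proof}
Put $v = b - a$ and let $F,F' \in \sP$.
Given the sets $I_s$, a change of variables by $T^{d(a)}$ shows that the expectation of $F'_{b,z'} F_{a,z}$ is
\begin{equation*}
\Big\langle \prod_{e \in K_W} c_e \, V^{z'} F', V^z F \Big\rangle.
\end{equation*}
Here $c_e = S_e$ for $e \in d(b) \setminus d(a)$ and $c_e = S_e^*$ for $e \in d(a) \setminus d(b)$.
For $e \in d(a) \cap d(b)$ we have $c_e = 2 \cdot 1_{\{e \in R\}}$, and otherwise $c_e = 2 \cdot 1_{\{e \notin R\}}$.

By Theorem~\ref{thm:compression} we may move $V^z$ to the first argument and discard the factors indexed by edges.
Let $W'$ be the union of the $I_s$ with $v_s \ne 0$.
As $V^{z_v} F'$ is $\sB_{W'}$ measurable, Lemma~\ref{lem:independence} lets us discard the factors indexed by loops outside $W'$ too.
What remains is $\langle \phi(w) F', F \rangle$ with $\phi = \xi^v \hat\xi(z_v)$.
So \eqref{eqn:signedLimit} gives
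\begin{equation*}
\Ex_\lambda F'_{b,z'} F_{a,z} \to \langle P F', F \rangle.
\end{equation*}
By multiplicativity, for $h_j,h'_j \in \sP$ we get
\begin{equation}
\label{eqn:pairMoments}
\Ex_\lambda \prod_j (h'_j)_{b,z'} \prod_j (h_j)_{a,z} \to \Big\langle P \prod_j h'_j, \prod_j h_j \Big\rangle.
\end{equation}

Replacing one factor at a time, as in the previous proof, extends \eqref{eqn:pairMoments} to bounded members of $\sF_0$.
On the left the errors are uniform in $\lambda$, because the law of each factor is fixed.
On the right we use that $P$ is Markov.
Finally, approximate $1_{A'}$ in $\lp^2$ by polynomials in $\mathbf{h}$, again using that the marginal laws are fixed.
\end{proof}
\end{proposition}

\section{Recurrence Results}
\label{sec:recurrence}

We can now prove the theorems stated in the introduction.
The first argument is Hoffman's eigenvalue bound, applied to $P$.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
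Suppose the conclusion fails for some $\delta > 0$.
Proposition~\ref{prop:correspondence} and \eqref{eqn:operatorLimits} give $A \in \sB_\varnothing$ with $\mu(A) \ge \delta$ and $\langle P 1_A, 1_A \rangle = 0$.
Since $P1 = P^*1 = 1$, Lemma~\ref{lem:Gauss} gives
\begin{equation*}
0 \ge \mu(A)^2 - \tfrac12 (\mu(A) - \mu(A)^2).
\end{equation*}
Thus $\delta \le 1/3$.
\end{proof}

The operator for two cliques is $P^2 P^*$.
It can have negative eigenvalues, so we compare its support with that of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Proposition~\ref{prop:correspondence} and \eqref{eqn:operatorLimits} it suffices to prove that $\langle P^2 P^* 1_A, 1_A \rangle > 0$ whenever $A \in \sB_\varnothing$ has positive measure.
Put
\begin{equation*}
A_0 = A, \quad A_1 = \{P^* 1_A > 0\}, \quad A_2 = \{(P^*)^2 1_A > 0\}, \quad A_3 = \{P (P^*)^2 1_A > 0\}.
\end{equation*}
Let $\alpha,\beta$ have independent Poisson sizes and choose $x$ according to $\mu_{\alpha \cup \beta,\varnothing}$.
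Define
\begin{equation*}
x_0 = T^{\alpha \cdot \beta} x, \quad x_1 = T^{K_\alpha} x_0, \quad x_2 = T^{K_\beta} x_1 = T^{K_{\alpha \cup \beta}} x, \quad x_3 = x.
\end{equation*}
By Lemma~\ref{lem:independence} and \eqref{eqn:operatorLimits}, for real $g,h \in \sH_0$ each of
\begin{equation*}
\Ex_\lambda g(x_1) h(x_0), \qquad \Ex_\lambda g(x_2) h(x_1), \qquad \Ex_\lambda g(x_2) h(x_3)
\end{equation*}
tends to $\langle P g, h \rangle$.
As $P$ is Markov, it follows that $\mathbb{P}_\lambda(x_j \in A_j,\ x_{j+1} \notin A_{j+1}) \to 0$ for $j = 0,1,2$.
On the other hand $Q$ is positive semi-definite and fixes $1$, so
\begin{equation*}
\mathbb{P}_\lambda(x_0 \in A,\ x_3 \in A) \to \langle Q 1_A, 1_A \rangle \ge \mu(A)^2.
\end{equation*}
The law of $x_3$ agrees with $\mu$ on $\sB_\varnothing$.
Hence $\mu(A \cap A_3) \ge \mu(A)^2$, and so $\langle 1_A, P (P^*)^2 1_A \rangle > 0$ as required.
\end{proof}

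\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Assume Conjecture~\ref{conj:main}.
For $G \in \mathcal{G}_n$ let $a(G)$ be its vector of loops and $y(G)$ its adjacency matrix, with the loops on the diagonal.
Given a set of density at least $\delta$, choose $y_0$ so that its preimage under $G \mapsto (a(G), y_0 + y(G))$ has density at least $\delta$.
A pair $G \subset H$ in the preimage with $H \setminus G = K_\alpha$ gives the pair required by $(\mathrm{H}_q)$.

Conversely, suppose Conjecture~\ref{conj:main} fails for $\delta$.
As above we get $A \in \sB_\varnothing$ with $\mu(A) \ge \delta$ and $\langle P 1_A, 1_A \rangle = 0$.
Put
\begin{equation*}
h = P 1_A, \qquad h' = P^* 1_{\{h = 0\}}, \qquad f = h + h'.
\end{equation*}
These are bounded, non-negative members of $\sF_0$.
Since $\langle h, 1_A \rangle = \langle h', 1_A \rangle = 0$, the set $A' = \{f = 0\}$ contains $A$.
Moreover
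\begin{equation}
\label{eqn:enlarged}
0 \le \langle P 1_{A'}, 1_{A'} \rangle \le \langle 1_{\{h' = 0\}}, P^* 1_{\{h = 0\}} \rangle = 0.
\end{equation}

We next choose the modulus.
Fix $\eta > 0$ with $\mu(0 < f \le \eta) \le \delta/24$.
Let $f^{(q)}$ be the sum of the components of $f$ whose order divides $q$.
Fix $q$ so that $4 \| f - f^{(q)} \|_2^2 \le \eta^2 \delta/12$.
If $z \equiv z'$ modulo $q$ then $V^z f^{(q)} = V^{z'} f^{(q)}$.
Theorem~\ref{thm:laws} and Chebyshev's inequality then give $\mathbb{P}_\lambda(|f_{a,z} - f_{a,z'}| > \eta) \le \delta/12$.
So the events $\{f_{a,z} = 0\}$ and $\{f_{a,z'} = 0\}$ differ with probability at most $\delta/6$, for all $n$ and $\lambda$.
We will show that $(\mathrm{H}_{2q})$ fails for $\delta/2$.

Fix $n$.
For $a \in \{0,1\}^n$ and $y \in \sym_n(\Z)$ put
\begin{equation}
\label{eqn:embedding}
z(a,y) = \sum_{s < t} y_{st} \, I_s \cdot I_t + \sum_s \Big\lfloor \frac{y_{ss} - a_s}{2} \Big\rfloor I_s \cdot I_s + \sum_s a_s K_{I_s}^-.
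\end{equation}
If $v = b - a$ then $z(b, y + vv^\top) = z(a,y) + z_v$ by \eqref{eqn:zv}.
Let $Y(a,y)$ be the indicator of the event $f_{a,z(a,y)} = 0$.
Pass to a weak limit point, as $\lambda \to \infty$, of the laws of this countable family.
By Proposition~\ref{prop:pairs} and \eqref{eqn:enlarged} the limit satisfies
\begin{gather}
\Ex Y(a,y) \ge \delta, \qquad \Ex |Y(a, y + 2qy') - Y(a,y)| \le \delta/6, \label{eqn:almostPeriodic}\\
Y(a,y) + Y(b, y + (b-a)(b-a)^\top) \le 1 \quad \text{almost surely if } a \ne b. \label{eqn:exclusive}
\end{gather}

It remains to make $Y$ periodic.
For $y$ with entries in $[0,2q)$ let $\bar{Y}(a,y)$ be the average of $Y(a, y + 2qy')$ over the $y' \in \sym_n(\Z)$ with entries in $[0,L)$.
Let $\mathcal{S}$ be the set of $(a,y)$ with $\bar{Y}(a,y) > 2/3$, regarded as a subset of $\{0,1\}^n \times \sym_n(\Z/2q\Z)$.
By \eqref{eqn:exclusive}, the values of $\bar{Y}$ at two points related as in $(\mathrm{H}_{2q})$ sum to at most $1 + O_n(1/L)$.
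So $\mathcal{S}$ contains no such pair when $L$ is large.
By \eqref{eqn:almostPeriodic} and Markov's inequality, each point lies in $\mathcal{S}$ with probability at least $\delta - 3\delta/6$.
Hence some realization of $\mathcal{S}$ has density at least $\delta/2$.
As $n$ was arbitrary, $(\mathrm{H}_{2q})$ fails.
\end{proof}

\section{Further Results}
\label{sec:further}

The factor $\{0,1\}^n$ in $(\mathrm{H}_q)$ records the loops.
For loopless graphs it can be dropped, so Gowers's conjecture follows from a statement about finite abelian groups.

\begin{theorem}
\label{thm:loopless}
Suppose that for all $q \in \N$ and $\delta > 0$ there is $n$ such that every subset of $\sym_n(\Z/q\Z)$ of density at least $\delta$ contains $y$ and $y + vv^\top$ for some non-zero $v \in \{0,1\}^n$.
Then for each $\delta > 0$ there is $n$ such that every family of loopless graphs on $n$ vertices of density at least $\delta$ contains $G \subset H$ with $H \setminus G = K_\alpha^-$ for some $\alpha$ with $|\alpha| \ge 2$.
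\begin{proof}
Suppose the conclusion fails.
Add loops in all possible ways to the members of the offending families, and apply Proposition~\ref{prop:correspondence} with $\mathcal{D} = \{K_\alpha : |\alpha| \ge 2\}$.
The resulting set $A$ satisfies $\langle P 1_A, 1_A \rangle = 0$ and is invariant under $T^e$ for every loop $e$.

Define $f$ and $q$ as in the proof of Theorem~\ref{thm:equivalence}.
Members of $\sC$ commute with $T^e$.
Hence $f$, its components of each order, and by Lemma~\ref{lem:connector} all the $V^z f$ are invariant under loops as well.
Thus $f_{a,z}$ does not depend on $a$.
In place of \eqref{eqn:embedding} put
\begin{equation*}
z(y) = \sum_{s < t} y_{st} \, I_s \cdot I_t + \sum_s y_{ss} K_{I_s}^-,
\end{equation*}
and let $Y(y)$ be the indicator of $f_{0,z(y)} = 0$.
For non-zero $v \in \{0,1\}^n$ we have $z(y + vv^\top) = z(y) + z_v$, so Proposition~\ref{prop:pairs} applies with $a = 0$ and $b = v$.
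Taking a weak limit and averaging as before gives, for every $n$, a subset of $\sym_n(\Z/2q\Z)$ of density at least $\delta/2$ that contains no pair $y$, $y + vv^\top$.
This contradicts the hypothesis.
\end{proof}
\end{theorem}

\end{document}
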